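\documentclass{article}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{fed}{\textbf{Definition}}[section]
\newtheorem{lemma}[fed]{\textbf{Lemma}}
\newtheorem{ex}[fed]{\textbf{Example}}
\newtheorem{prop}[fed]{\textbf{Proposition}}
\newtheorem{cor}[fed]{\textbf{Corollary}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tb}{\operatorname{tb}}

\numberwithin{equation}{section}

\begin{document}
\parindent=0pt
\parskip=4pt

\title{Stark-Zeeman homotopies, Legendrian knots\\ and a polynomial invariant of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
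\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A simple periodic orbit of a particle moving in the plane under conservative and magnetic forces never has a direct self-tangency. This makes Arnold's theory of plane curves~\cite{arnold} a tool for deciding whether two orbits can belong to the same family. Cieliebak, Frauenfelder and van Koert~\cite{cfk} developed this idea for planar Stark-Zeeman systems, which have one Coulomb singularity and include the restricted three-body problem below the first critical energy. Along a family of orbits of such a system, loops can appear at the zero velocity curve and at collisions. The resulting deformations of plane curves are called {\em Stark-Zeeman homotopies}. The main theorem of~\cite{cfk} provides two numerical invariants $\J_1$ and $\J_2$ of these homotopies, both derived from Arnold's $J^+$. A third invariant noted there is the knot type of the regularized orbit in $\R P^3$.

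The numbers $\J_1,\J_2$ have since been computed for several families~\cite{kim-kim,kim}, followed through bifurcations~\cite{mai}, and extended to two centers~\cite{cfz,haeussler-kim}. To our knowledge, no invariant going beyond $\J_1$, $\J_2$ and the knot type has been found. Both~\cite{cfk} and~\cite[Section 7.1]{cfz} propose to look for one by means of Legendrian lifts. The obstacle is that the birth of a loop does not lift to a Legendrian isotopy in $\R^2\times S^1$.

We show that the obstacle disappears in the right ambient manifold. To a generic immersed loop $K\subset\C^*$ we associate an oriented Legendrian knot $\Lambda(K)$ in the standard contact $\R P^3$. Let $\wh\Lambda(K)$ be its preimage in $S^3$, and let $\wt\Lambda(K)$ be one component of this preimage.
\\ \\
\textbf{Theorem A: }\emph{The Legendrian isotopy class of $\Lambda(K)$ is preserved by Stark-Zeeman homotopies. It determines the knot type of the regularized orbit, and
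$$
   \J_1(K)=\tfrac12\tb\wh\Lambda(K)+1,\qquad \J_2(K)=\tb\wt\Lambda(K)+1.
$$
It distinguishes some loops which have the same knot type, $\J_1$ and $\J_2$.}
\\ \\
Thus every invariant of Legendrian knots in $\R P^3$ is an invariant of families of orbits. This raises the following
\\ \\
\textbf{Question: }\emph{Does $\Lambda(K)$ determine $K$ up to Stark-Zeeman homotopy?}
\\ \\
To answer it we construct a second invariant. It is a finite multiset $\PP(K)$ of Laurent polynomials over $\F_2$, which can be computed from a picture of $K$ by counting polygons.
\\ \\
\textbf{Theorem B: }\emph{The multiset $\PP(K)$ is preserved by Stark-Zeeman homotopies.}
\\ \\
\textbf{Theorem C: }\emph{For each parity of the winding number around the origin there are infinitely many loops whose knots $\Lambda(K)$ are all Legendrian isotopic and whose multisets $\PP(K)$ are pairwise different.}
\\ \\
So the answer is negative: infinitely many Stark-Zeeman homotopy classes can share $\J_1$, $\J_2$, the knot type and all Legendrian invariants. The method also applies in Arnold's original setting. There Ng~\cite{ng} proved that the Legendrian type of the conormal lift is finer than its framed knot type. We show that it is still not a complete invariant.
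\\ \\
\textbf{Theorem D: }\emph{For every $N$ there are $N$ generic immersed loops in the plane whose conormal lifts are Legendrian isotopic in $\R^2\times S^1$, but no two of which are regularly homotopic without direct self-tangencies.}
\\ \\
Several ingredients have predecessors. Links in $S^3$ associated to oriented plane curves were studied by Gibson and Ishikawa~\cite{gibson-ishikawa}, following A'Campo. Their behaviour under local moves, as smooth and as transverse links, is treated by Fomin, Pylyavskyy, Shustin and Thurston~\cite{fpst}, and a Legendrian version for divides appears in Casals~\cite{casals}. The relation between $J^+$ and the Thurston-Bennequin number is due to Arnold~\cite{arnold}. The last assertion of Theorem~A rests on examples of Birman and Menasco~\cite{birman-menasco}. The construction of $\PP$ borrows from the polygon counts of Chekanov~\cite{chekanov}, their cutting along vertical lines by Sivek~\cite{sivek}, the potentials of immersed Lagrangians of Cho, Hong and Lau~\cite{chl}, and the determinant of Kac and Ward~\cite{kac-ward}.

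Section~\ref{sec:families} fixes the terminology. Theorem~A is proved in Section~\ref{sec:leg} and Theorem~B in Section~\ref{sec:poly}. In Section~\ref{sec:comp} we compare the invariants and prove Theorems~C and~D.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stark-Zeeman homotopies and their lifts}\label{sec:families}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\em curve} $\Gamma$ is an immersion of finitely many oriented circles into $\C=\R^2$ with only transverse double points. The letter $K$ always denotes a curve with one component in $\C^*=\C\setminus\{0\}$, and $w_0(K)$ is its winding number around the origin. A self-tangency is {\em direct} if the two velocities point the same way, and {\em inverse} otherwise. Following~\cite{ng}, we call a regular homotopy without direct self-tangencies {\em safe}. A generic safe homotopy consists of isotopies of the plane and passages through inverse self-tangencies and triple points.

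An arc of $\Gamma$ is {\em exterior} if it borders the unbounded component of $\C\setminus\Gamma$. An {\em exterior loop} is a small loop added to such an arc inside this component. Two curves are {\em equivalent} if they are related by safe homotopies and by adding or removing exterior loops.

A Stark-Zeeman homotopy~\cite{cfk} is composed of generic safe homotopies in $\C^*$ and two further moves:
\begin{description}
\item[($I_\infty$)] an exterior loop is added or removed;
\item[($I_0$)] a small loop around $0$ appears or disappears through a cusp at $0$.
\end{description}
Let $L(v)=v^2$ be the Levi-Civita map. Put $\wh K=L^{-1}(K)$, and let $\wt K$ be a component of $\wh K$. The invariants of~\cite{cfk} are
$$
   \J_1(K)=J^+(K)+\tfrac12w_0(K)^2,\qquad \J_2(K)=J^+(\wt K).
$$
Here $J^+$ vanishes on a circle, is constant on equivalence classes, and increases by $2$ at a direct self-tangency which creates two double points, see~\cite{arnold,cfk}.

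\begin{lemma}\label{lem:lift}
During a Stark-Zeeman homotopy, $\wh K$ changes by safe homotopies symmetric under $v\mapsto-v$ and by adding or removing symmetric pairs of exterior loops.
\end{lemma}

{\bf Proof: }
Safe homotopies in $\C^*$ lift under the covering $L$. A path from an arc to infinity in $\C^*\setminus K$ lifts as well, so ($I_\infty$) lifts to a pair of exterior loops. The move ($I_0$) is the image under $L$ of an immersed arc $v(t)$ moving across the origin. The other preimage $-v(t)$ meets it there with the opposite velocity. Hence $\wh K$ passes through an inverse self-tangency.
\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Legendrian knots of periodic orbits}\label{sec:leg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Conormal lifts in the $3$-sphere}

The {\em conormal lift} of a curve $q(t)$ is the link $(q,n)$ in $\R^2\times S^1$, where $n=-i\dot q/|\dot q|$. It is Legendrian for the contact form $\la n,dq\ra$. We regard $S^3$ as the space of rays $[Q,P]$ in $\R^2\times\R^2$, with the standard contact structure $\ker(\la P,dQ\ra-\la Q,dP\ra)$. Let $Z=\{P=0\}$ and define
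$$
   \Phi:\R^2\times S^1\to S^3\setminus Z,\qquad \Phi(q,n)=[\,q+\la q,n\ra n,\ n\,].
$$
This is a diffeomorphism, and substitution gives $\la P,dQ\ra-\la Q,dP\ra=2\la n,dq\ra$. So $\Phi$ maps the conormal lift of $\Gamma$ to a Legendrian link $\lambda(\Gamma)\subset S^3$, and safe homotopies induce Legendrian isotopies. Since $\Phi$ commutes with $-1$, we can define
$$
   \Lambda(K):=\lambda(\wh K)/\pm1\ \subset\ \R P^3.
$$
The maps $[q+s\la q,n\ra n,n]$, $s\in[0,1]$, deform $\Phi$ equivariantly to $(q,n)\mapsto[q,n]$. This is the usual identification of the Levi-Civita regularized energy hypersurface with $S^3$, in which $Z$ is the zero velocity circle. Rotating $n$ into the velocity, we see that $\Lambda(K)$ has the knot type of the regularized orbit.

On the hemisphere $\{Q_2>0\}$ we use the functions
$$
   u=\frac{P_1}{Q_2},\qquad w=\frac{P_2}{Q_2},\qquad X=\frac{Q_1}{Q_2},\qquad g=uX-w.
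$$
The contact form is a positive multiple of $u\,dX-X\,du-dw=dg-2X\,du$. Thus a Legendrian arc along which $du\ne0$ is determined by a function $g(u)$, through $X=g'/2$ and $w=uX-g$. We shall use three consequences.
\begin{enumerate}
\item[(i)] Linear interpolation of two such functions interpolates $X$ and $w$ linearly at fixed $u$.
\item[(ii)] The arc avoids $Z$ if and only if $g(0)\neq0$.
\item[(iii)] In a family of such arcs lifted from plane arcs $q_s$, the derivative $\p_sg_s$ has the sign of $\la n,\p_sq_s\ra$.
\end{enumerate}

\subsection{Fingers}

Let $R\ge20$, and let $\eps\neq0$ be small. A {\em finger} of height $R$ is a plane arc which runs up along $(\eps\phi(y),y)$, $1\le y\le R$, over the upper half circle of radius $|\eps|$ about $(0,R)$, and down along $(-\eps\phi(y),y)$. We smooth the two jumps of the curvature. The finger is {\em plain} if $\phi\equiv1$. It is {\em twisted} if $\phi=1$ on $[1,R/2]$ and $\phi$ then decreases through a simple zero to the constant $-1$ near $R$. Twisting a plain finger adds a loop and reverses the sense in which the tip is traversed.

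\begin{lemma}\label{lem:finger}
For $|\eps|/R$ small, the lift of a finger lies in $\{Q_2>0\}$ and is given by a function $g:[-1,1]\to\R$. We have $g(0)<0$ for a counterclockwise tip and $g(0)>0$ for a clockwise tip. Twisting changes $g$ only on $|u|\le2/R$. On this interval $|(u,w)|\le3/R$ and $g=O(1/R)$.
\end{lemma}

{\bf Proof: }
At $q=(x,y)$ we have $Q_2=y(1+n_2^2)+xn_1n_2\ge y-|x|>0$. On a vertical leg, $u=1/y$ going up and $u=-1/y$ going down. In both cases $\dot u<0$, and this persists on the twisted legs for $|\eps|/R$ small. On the tip, $n=(\cos\psi,\pm\sin\psi)$ and $q=(0,R)\pm|\eps|n$ with $0\le\psi\le\pi$, the upper sign being the counterclockwise case. Hence
$$
   u=\frac{\cos\psi}{R(1+\sin^2\psi)+2|\eps|\sin\psi},
$$
which has negative derivative on $[0,\pi]$. The derivative of $u$ with respect to arclength is an affine function of the curvature, so it stays negative under the smoothing. At $u=0$ we have $g=-w=\mp1/(2R+2|\eps|)$. Finally, $|u|\le2/R$ corresponds to $y\ge R/2$. There $|(u,w)|=1/Q_2\le3/R$ and $X$ is bounded.
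\hfill$\square$

The {\em double} of a curve or an arc $q$ is its union with the parallel copy $q+\tau n$, oriented in the same way, for a very small $\tau>0$.

\begin{lemma}\label{lem:loops}
(a) Adding an exterior loop to $\Gamma$ changes $\lambda(\Gamma)$ by a Legendrian isotopy.

(b) Suppose that $\Gamma$ contains the double of a short arc, free of double points, and that one of its two strands is exterior. Let $\Gamma'$ be obtained by adding a loop to the arc on the exterior side and doubling the result. Then $\lambda(\Gamma)$ and $\lambda(\Gamma')$ are Legendrian isotopic.

(c) In the situation of (b), add an exterior loop to the exterior strand in $\Gamma$, and add one to the outer strand of the doubled loop in $\Gamma'$. The two resulting curves have conormal lifts which are Legendrian isotopic in $\R^2\times S^1$.

Moreover, the modifications in (a) and (b), applied to $K\subset\C^*$, preserve the Legendrian isotopy class of $\Lambda(K)$.
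\end{lemma}

{\bf Proof: }
(a) By an isotopy of the plane, pull the exterior arc out to a plain finger and move the rest of $\Gamma$ into the disk $\{|q|\le2\}$. The sign of $\eps$ is dictated by the orientation. Adding the loop amounts to twisting the finger. We interpolate linearly between the two functions $g$. The lifted finger remains embedded, being a graph over $u$. By (i) and Lemma~\ref{lem:finger}, its moving part satisfies $|P|/|Q|\le3/R<1/4$. Over the disk we have $|P|/|Q|\ge1/4$. So the interpolation is a Legendrian isotopy of $\lambda(\Gamma)$.

(b) Now we have the doubles of a plain and of a twisted finger. Each lifts to a pair of functions $(g,h)$, where $h$ belongs to $q+\tau n$. By (iii) both pairs satisfy $g<h$. Linear interpolation preserves this inequality, so the two arcs stay disjoint, and we conclude as in (a).

(c) One of the two doubled fingers has counterclockwise tips. For it, $g(0)<h(0)<0$ and the outer tip belongs to $h$. Lengthen the outer finger to a height $R'\gg R$ by inserting vertical legs. By (iii) this does not decrease $h$. Then twist it between the heights $R'/2$ and $R'$, which adds the required exterior loop. This changes $h$ only on $|u|\le2/R'$. There $h=O(1/R')$, while $g$ is close to the fixed negative number $g(0)$. For $R'$ large the new pair therefore satisfies
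\begin{equation}\label{eq:pair}
   g<h,\qquad g(0)<0<h(0).
\end{equation}
For the doubled finger with clockwise tips, $0<g(0)<h(0)$ and the outer tip belongs to $g$. Lengthening it does not increase $g$, and twisting it again produces a pair satisfying~\eqref{eq:pair}. These conditions are convex. Hence the linear interpolation between the two pairs is a Legendrian isotopy, and by (ii) it avoids $Z$.

For the last assertion, use an isotopy of $\C^*$ to arrange that $\wh K$ lies in the disk except for a (doubled) finger and its negative. Their lifts lie in opposite open hemispheres. So the isotopy above and its image under $-1$ can be performed simultaneously.
\hfill$\square$

\subsection{The invariant $\Lambda$}

Lemmas~\ref{lem:lift} and~\ref{lem:loops} give

\begin{prop}\label{prop:Lambda}
The Legendrian isotopy class of $\Lambda(K)$ depends only on the Stark-Zeeman homotopy class of $K$.\hfill$\square$
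\end{prop}

For an oriented Legendrian link in $S^3$, we write $\tb$ for its total linking number with a Reeb push-off.

\begin{prop}\label{prop:tb}
$\J_1(K)=\frac12\tb\lambda(\wh K)+1$ and $\J_2(K)=\tb\lambda(\wt K)+1$.
\end{prop}

{\bf Proof: }
Near a direct self-tangency, a curve is a front in $J^1(\R)$ with two strands running in the same direction. Their crossings are positive, so creating two of them raises $\tb$ by $2$. For $\Gamma$ with one component, $\tb\lambda(\Gamma)-J^+(\Gamma)$ is therefore invariant under all regular homotopies. By Lemma~\ref{lem:loops} it is also invariant under adding exterior loops, with which we can adjust the rotation number at will. So it equals its value on a round circle about $0$. This circle lifts to a Legendrian great circle, and the value is $-1$. The second formula follows.

Similarly, $\frac12\tb\lambda(\wh K)-\J_1(K)$ is invariant under Stark-Zeeman homotopies and under direct self-tangencies of $K$, each of which has two preimages. Regular homotopy classes in $\C^*$ are classified by the rotation number and $w_0$, and ($I_0$) changes $w_0$ by $\pm2$. So it suffices to check two circles. For a circle about $0$ we have $\tb\lambda(\wh K)=-1$ and $\J_1=\frac12$. For a small circle about $-1$, the two components of $\lambda(\wh K)$ lie in opposite hemispheres $\{\pm Q_2>0\}$, so $\tb\lambda(\wh K)=-2$, while $\J_1=0$.
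\hfill$\square$

For odd $w_0$ this recovers the relation $\J_2=2\J_1-1$ of~\cite{cfk}. Together with the inequality $\tb\le2g_4-1$ for the smooth slice genus~\cite{rudolph}, it also yields

\begin{cor}
We have $\J_2(K)\le2g_4(\wt\Lambda(K))$. If $w_0(K)$ is even, then $\J_1(K)-\J_2(K)$ is the linking number of the two components of $\wh\Lambda(K)$.\hfill$\square$
\end{cor}

\begin{prop}\label{prop:stronger}
There are loops $K_\pm$ with the same knot type, $\J_1$ and $\J_2$ for which $\Lambda(K_+)$ and $\Lambda(K_-)$ are not Legendrian isotopic.
\end{prop}

{\bf Proof: }
By~\cite[Theorem 3]{birman-menasco}, the closures of the $3$-braids
$$
   \beta_+=\sigma_1^5\sigma_2^8\sigma_1^{12}\sigma_2^{-1},\qquad
   \beta_-=\sigma_1^5\sigma_2^{-1}\sigma_1^{12}\sigma_2^8
$$
are isotopic knots which are not transversely isotopic. Let $T=(\sigma_1\sigma_2)^3$ be the full twist. It is central and $T\sigma_2^{-1}$ is positive, so $T\beta_\pm$ are given by positive words of length $30$. Let $\Gamma_\pm$ be the curves $(1+\delta f_\pm(\theta))e^{i\theta}$, $\theta\in\R/6\pi\Z$, where $\delta$ is small and the three strands cross according to these words.

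The knot $\lambda(\Gamma_\pm)$ is $C^1$-close to the triple cover of the lift of the unit circle. With respect to the contact framing of this lift, which is $-1$, it forms the braid $T\beta_\pm$. Hence $\tb\lambda(\Gamma_\pm)=30-9$, and with respect to the Seifert framing it forms the braid $\beta_\pm$. Rotating $n$ towards the velocity by a fixed small angle produces the positive transverse push-offs. It turns the lift of the unit circle into a transverse great circle, which a linear symplectic map takes to the standard closed $1$-braid. So the push-off of $\lambda(\Gamma_\pm)$ is the transverse closure of $\beta_\pm$. It follows that $\lambda(\Gamma_+)$ and $\lambda(\Gamma_-)$ are smoothly but not Legendrian isotopic.

Now shrink and translate $\Gamma_\pm$ into a small disk about $i$, and put $K_\pm=L(\Gamma_\pm)$. The knots $\lambda(\Gamma_\pm)$ lie in an open hemisphere, so their images $\Lambda(K_\pm)$ are smoothly isotopic. The values of $\J_1$ and $\J_2$ agree by Proposition~\ref{prop:tb}. A Legendrian isotopy in $\R P^3$ would lift to one from $\lambda(\Gamma_+)$ to $\lambda(\Gamma_-)$ or $\lambda(-\Gamma_-)$. This is impossible, since $-\Gamma_-$ is a rotation of $\Gamma_-$.
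\hfill$\square$

\medskip
Theorem~A is the combination of Propositions~\ref{prop:Lambda}, \ref{prop:tb} and~\ref{prop:stronger}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A polynomial invariant of plane curves}\label{sec:poly}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Informally, we want to count immersed annuli whose two boundary curves run along $\Gamma$ in parallel, and to record their rotation numbers. An inverse self-tangency can pinch a disk off such an annulus and leave a corner. We compensate for this by giving weights to the corners. To avoid infinite sums we cut everything into vertical strips. All coefficients lie in $\F_2$.

\subsection{Polygons and states}

After a small isotopy, the horizontal coordinate on $\Gamma$ has only nondegenerate minima $\subset$ and maxima $\supset$, which we call {\em extremes}, and no two extremes or double points lie on a common vertical line. A {\em slicing} is a finite set of vertical lines which avoid these points and such that $\Gamma$ lies between the outermost two. A strip between consecutive lines is {\em elementary} if it contains at most one extreme or double point. For the moment all strips are elementary.

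A {\em chord} is a nondegenerate segment of one of the lines with both endpoints on $\Gamma$. Its interior may meet $\Gamma$. It is {\em direct} if $\Gamma$ crosses the line in the same direction at both endpoints, and {\em inverse} otherwise. A quadrant at a double point is {\em coherent} if it is bounded by an incoming and an outgoing half-branch. If the two branches have opposite horizontal directions, the coherent quadrants are the left and the right one.

A {\em polygon} in a strip $S$ is an orientation preserving immersion into $S$ of a closed disk with convex vertices, up to reparametrization, whose boundary consists of chords on $\p S$ and paths on $\Gamma$. The paths may pass straight through a double point, or have a {\em corner} there at which the polygon covers a single coherent quadrant. A polygon has no nontrivial automorphism, since an automorphism has a fixed point and commutes with an immersion.

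Each boundary path runs entirely with or entirely against the orientation of $\Gamma$, and the sense changes precisely at the direct chords. We call a polygon {\em pure} if it has no direct chord, and a {\em passage} if it has exactly two. At one direct chord of a passage $D$, the {\em entry}, $\Gamma$ points into the strip. At the other, the {\em exit}, it points out. Join the entry to the exit by an embedded arc in $D$ which is horizontal at both ends, and let $2\pi\rho(D)$ be the total turning of its image. The number $\rho(D)\in\frac12\Z$ does not depend on the arc.

Polygons in an elementary strip are easy to describe. The components of the preimage of a vertical line are mapped injectively, and they vary in trivial families away from the extreme or double point. So each polygon is a thickening of one such component. In particular the polygons are embedded and finite in number. A polygon has two chords on the same side of the strip only if it passes around the outside of an extreme. In that case one chord goes down from the lower branch of the extreme, and the other goes up from the upper branch.

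We introduce a variable $x_c$ for each double point $c$. For each inverse chord $\sigma$ we introduce two variables $a_{\sigma,S}$ and $a_{\sigma,S'}$, where $S,S'$ are the adjacent strips. For a polygon $D$ in $S$ put
$$
   \mathrm{wt}(D)=\prod_{\text{corners }c}x_c\prod_{\text{inverse chords }\sigma}a_{\sigma,S},
   \qquad\text{and let}\qquad W_S=\sum_{D\text{ pure in }S}\mathrm{wt}(D).
$$
The formal partial derivatives of the polynomial $W_S$ count pure polygons with a marked corner or chord, the marked factor being omitted.

\begin{fed}
A {\em state} is an assignment of values in $\F_2$ to the variables such that
\begin{description}
\item[(S1)] $a_{\sigma,S'}=\p W_S/\p a_{\sigma,S}$ for every inverse chord $\sigma$ and both orderings of the adjacent strips $S,S'$;
\item[(S2)] $\p W_S/\p x_c=0$ for every double point $c\in S$;
\item[(S3)] $N(p):=\sum_{\sigma}a_{\sigma,S}\,a_{\sigma,S'}=1$ for every point $p$ of $\Gamma$ on a slicing line, the sum being over the inverse chords with endpoint $p$.
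\end{description}
For a state, let $M$ be the square matrix indexed by all direct chords with
$$
   M_{\sigma'\sigma}=\sum_{D}\mathrm{wt}(D)\,t^{\rho(D)},
$$
where $D$ runs over the passages with entry $\sigma$ and exit $\sigma'$. The {\em polynomial of the state} is $\Delta=\det(1-M)\in\F_2[t^{\pm1/2}]$. We write $\DD(\Gamma)$ for the (possibly empty) multiset of the polynomials of all states, and set $\PP(K):=\DD(\wh K)$.
\end{fed}

\begin{ex}\label{ex:circle}
{\rm Slice a round circle through its center. There is a single chord, with variables $a,a'$, and the two strips have $W=a$ and $W=a'$. The only state is $a=a'=1$. There is no direct chord, so $\DD=\{1\}$.}
\end{ex}

\subsection{Independence of the slicing}

Let $S$ be a union of consecutive elementary strips. A {\em chain} in $S$ is a sequence of chords $\sigma_1,\sigma_2,\dots$ on the inner lines of $S$ such that $\sigma_j$ and $\sigma_{j+1}$ are different chords of an elementary polygon $D_j$, and $D_j$, $D_{j+1}$ lie on opposite sides of $\sigma_{j+1}$. We call $S$ {\em tame} if its chains have bounded length. A chain moving to the right can reverse its direction only at a $\supset$, and one moving to the left only at a $\subset$. So $S$ is tame if no $\subset$ lies to the left of a $\supset$ in $S$.

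\begin{lemma}\label{lem:merge}
A tame strip contains finitely many polygons, so the definitions apply to slicings with tame strips. Deleting the inner lines of a tame strip, and forgetting their variables, gives a bijection of states which preserves $\Delta$.
\end{lemma}

{\bf Proof: }
Cutting a polygon in $S$ along the inner lines gives a tree of elementary polygons. Conversely, every such tree whose free chords lie on $\p S$ glues to a polygon. Tameness bounds the size of the trees, which gives finiteness. A cut is a direct chord if and only if the boundary runs with $\Gamma$ at one of its ends and against $\Gamma$ at the other. So a pure polygon is cut into pure polygons. A passage is cut into a sequence of passages with trees of pure polygons attached, and $\rho$ is additive along this sequence.

By tameness, the equations (S1) on the inner lines form a triangular system for the inner variables. In its unique solution, $a_{\sigma,S'}$ is the total weight of all trees of pure polygons which can be attached to $\sigma$ on the side opposite to $S'$ and whose other free chords lie on $\p S$. After substituting this solution, the right hand sides of the remaining equations (S1), and the left hand sides of (S2), count pure polygons in $S$ with a marked chord or corner. So we obtain exactly the equations (S1) and (S2) for the strip $S$.

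Next, (S3) on the inner lines follows from (S3) on $\p S$. Indeed, by (S1), $N(p)$ is the total weight of the pure polygons with a vertex at $p$ in either adjacent elementary strip $S'$. Let $p,p'$ be the ends of a strand in $S'$. A polygon has a vertex at exactly one of them if and only if it has a corner on this strand. Hence $N(p)+N(p')$ is $0$ or $x_c\,\p W_{S'}/\p x_c$, and it vanishes by (S2). It remains to consider a closed component of $\Gamma$ inside $S$. We exclude this case by convention: {\em tame strips are required to contain no closed component}. All strips used below satisfy this.

Finally, split $M$ into blocks according to the inner direct chords (index $1$) and the others (index $0$). Tameness makes $M_{11}$ nilpotent, so
$$
   \det(1-M)=\det\Bigl(1-M_{00}-\sum_{k\ge0}M_{01}M_{11}^kM_{10}\Bigr).
$$
By the first paragraph, the right hand side is $\Delta$ for the coarser slicing.
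\hfill$\square$

\begin{lemma}\label{lem:isotopy}
$\DD(\Gamma)$ is independent of the slicing and invariant under isotopies of the plane.
\end{lemma}

{\bf Proof: }
Two slicings have a common refinement, so the first claim follows from Lemma~\ref{lem:merge}. In a generic isotopy, the sliced picture changes at finitely many moments, in one of three ways. Two extremes or double points exchange their horizontal order, or a zigzag is born or dies, or a double point slides over an extreme. Each event takes place in a thin strip $S$ containing no other extremes or double points. The isotopy identifies the polygons in $S$ before and after the event, with their weights and the numbers $\rho$. So it suffices to show that $S$ is tame before and after.

The only case in doubt is that of a $\subset$ to the left of a $\supset$, with no double point in $S$. Number the points of $\Gamma$ on the single inner line from bottom to top. The $\subset$ ends at $p_i,p_{i+1}$ and the $\supset$ at $p_j,p_{j+1}$. Here $i\ne j$, since the two extremes do not form a closed component; say $i<j$. A chord taking part in a reversal at the $\subset$ has upper end $p_i$ or lower end $p_{i+1}$. For the $\supset$ it has upper end $p_j$ or lower end $p_{j+1}$. At most one chord, namely $[p_{i+1},p_j]$, is of both kinds. Every term of a chain except the first and the last must be of both kinds, and consecutive terms differ. So chains have length at most $3$.
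\hfill$\square$

\subsection{The invariant $\PP$}

\begin{lemma}\label{lem:safe}
$\DD(\Gamma)$ is invariant under safe homotopies.
\end{lemma}

{\bf Proof: }
By Lemma~\ref{lem:isotopy} we may assume that each move takes place in a strip without extremes or other double points. Such a strip is tame, and each of its polygons is the region between two graphs.

{\em Case 1: an inverse self-tangency. }Before the move, the rectangle between the two strands is a pure polygon of weight $ab$, where $a,b$ are the variables of its chords. After the move there are two double points, with variables $x,y$ from left to right. The only polygons with corners are the left wedge, the bigon and the right wedge. All other polygons are unchanged. Thus the term $ab$ of $W_S$ is replaced by
$$
   ax+xy+yb.
$$
The equations (S2) say that $y=a$ and $x=b$, and then the derivatives with respect to $a$ and $b$ are the same as before. So the states correspond bijectively, and $M$ is unchanged.

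{\em Case 2: a triple point. }We may assume that the three strands are straight and lie in a box $U$ which spans the strip and meets no other strand. Let $H_i^+$ and $H_i^-$ be the parts of $U$ to the left and to the right of the $i$-th oriented strand, and let $x_{ij}$ be the variables of the double points. A polygon meets $U$ in a convex set, which is an intersection of some of the $H_i^\pm$. Polygons without corners are unaffected by the move. If there is a corner, coherence forces all the signs to be equal, say to $\epsilon$. The wedges $H_i^\epsilon\cap H_j^\epsilon$ exist on both sides of the move. It remains to consider $H_1^\epsilon\cap H_2^\epsilon\cap H_3^\epsilon$.

Suppose first that the small triangle is cyclically oriented. Then on either side of the move this intersection is the triangle for one sign and empty for the other. It contributes $x_{12}x_{13}x_{23}$ to $W_S$ before and after, so nothing changes.

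Otherwise we can number the strands so that the left normal of the second is a positive combination of those of the other two. Then the triple intersection is the wedge $H_1^\epsilon\cap H_3^\epsilon$ for one sign, and this wedge with its vertex cut off for the other sign. The move exchanges the roles of the two signs. Counting each wedge together with its truncation, the two wedges contribute the factors
$$
   (x_{13}+x_{12}x_{23},\ x_{13})\quad\text{before},\qquad
   (x_{13},\ x_{13}+x_{12}x_{23})\quad\text{after}.
$$
So both $W_S$ and $M$ change by the invertible substitution $x_{13}\mapsto x_{13}+x_{12}x_{23}$. By the chain rule it induces a bijection of states, and this bijection preserves $\Delta$.
\hfill$\square$

Let $\Gamma,\Gamma'$ lie in disjoint disks, and choose an exterior arc of each. After an isotopy, $\Gamma$ lies to the left of $\Gamma'$, and the chosen arcs are the rightmost $\supset$ of $\Gamma$ and the leftmost $\subset$ of $\Gamma'$. If one of them turns clockwise and the other counterclockwise, we can replace $\supset\,\subset$ by two strands crossing once. We denote the result by $\Gamma\#\Gamma'$. The product of two multisets is the multiset of all pairwise products.

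\begin{lemma}\label{lem:sum}
$\DD(\Gamma\#\Gamma')=\DD(\Gamma\sqcup\Gamma')=\DD(\Gamma)\cdot\DD(\Gamma')$.
\end{lemma}

{\bf Proof: }
The second equality is immediate from the definition. The strip in which the sum is formed has just two chords, both inverse, with variables $a,b$. Before, $W=a+b$, and (S1) and (S3) force $a=b=1$. After, $W=x(a+b)$, and they force $x=a=b=1$, which solves (S2). In both cases $\p_aW=\p_bW=1$. So the remaining equations and $M$ are the same.
\hfill$\square$

Adding an exterior loop is the sum with a circle. Hence Example~\ref{ex:circle} and Lemmas~\ref{lem:safe} and~\ref{lem:sum} give

\begin{prop}\label{prop:D}
Equivalent curves have the same multiset $\DD$.\hfill$\square$
\end{prop}

In view of Lemma~\ref{lem:lift}, this proves Theorem~B.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of the invariants}\label{sec:comp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

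By Lemma~\ref{lem:loops}(b), the Legendrian type does not detect a doubled exterior loop. We now show that $\DD$ can detect it.

\subsection{Doubles}

For $r\ge1$ let $C_r$ be a clockwise circle with $r+1$ exterior loops attached to it. Its rotation number is $r$. We write $C^{(2)}$ for the double of a curve $C$.

\begin{lemma}\label{lem:double}
Every element of $\DD(C_r^{(2)})$ is divisible by $1+t^r$, and some element equals $1+t^r$.
\end{lemma}

{\bf Proof: }
{\em Step 1: divisibility. }Let $C$ have one component and rotation number $r$. An elementary slicing of $C$ is a slicing of $C^{(2)}$ with tame strips. Call a chord {\em thin} if it joins a point of $C$ to the neighbouring point of the parallel copy. Thin chords are direct.

Consider a passage with a thin entry. Its boundary follows the two sides of the band between the copies until the first corner. At a corner it would turn across the band, and it would have to turn again on reaching the other side. As the two sides run in parallel, one of these two corners is not coherent. So there is no corner, and the passage is a piece of the band. Thus $M$ preserves the span of the thin chords and permutes them cyclically, with total weight $t^r$. It follows that in every state
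\begin{equation}\label{eq:factor}
   \Delta=(1+t^r)\,\Delta',\qquad \Delta'=\det(1-M'),
\end{equation}
where $M'$ is the submatrix belonging to the direct chords which are not thin.

{\em Step 2: split states. }Call a chord or double point of $C^{(2)}$ {\em mixed} if it involves both components, and call a state {\em split} if all mixed variables vanish. A polygon or tree of polygons with a mixed boundary chord has a second mixed chord or a mixed corner, because its boundary closes up. So the bijections in Lemmas~\ref{lem:merge} and~\ref{lem:isotopy} take split states to split states.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=0.8]
\begin{scope}
\draw[dashed] (0,-0.5)--(0,3.5);
\draw[thick] (0,0) arc (-90:90:1.5);
\draw[thick] (0,1) arc (-90:90:0.5);
\node[left] at (0,0) {$p_1$}; \node[left] at (0,1) {$p_2$};
\node[left] at (0,2) {$p_3$}; \node[left] at (0,3) {$p_4$};
\end{scope}
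\begin{scope}[xshift=3.4cm]
\draw[dashed] (0,-0.5)--(0,3.5);
\draw[thick] (0,0)--(2,2) .. controls (3,3) and (3,0) .. (2,1)--(0,3);
\draw[thick] (0,1)--(2,3) .. controls (4,5) and (4,-2) .. (2,0)--(0,2);
\node[left] at (0,0) {$p_1$}; \node[left] at (0,1) {$p_2$};
\node[left] at (0,2) {$p_3$}; \node[left] at (0,3) {$p_4$};
\node at (1,0.35) {$x_{13}$};
\end{scope}
\begin{scope}[xshift=9cm,yshift=0.5cm]
\draw[dashed] (0,-1)--(0,3); \draw[dashed] (3,-1)--(3,3);
\draw[thick] (0,0) .. controls (2.6,0.3) and (2.6,1.7) .. (0,2);
\draw[thick] (3,0) .. controls (0.4,0.3) and (0.4,1.7) .. (3,2);
\node[left] at (0,0) {$e_1$}; \node[left] at (0,2) {$e_2$};
\node[right] at (3,0) {$f_1$}; \node[right] at (3,2) {$f_2$};
\node at (1.5,0.05) {$y$}; \node at (1.5,1.9) {$z$};
\node at (0.5,1) {$\mathsf L$}; \node at (2.5,1) {$\mathsf R$};
\node at (1.5,1) {$\mathsf B$}; \node at (1.5,2.6) {$\mathsf T$};
\end{scope}
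\end{tikzpicture}
\caption{A doubled extreme, a doubled loop, and the clasp which replaces $x_{13}$.}
\label{fig:double}
\end{figure}

{\em Step 3: adding a loop. }Replace the rightmost $\supset$ of $C$ by a loop. The last strip of the double changes as in the first two pictures of Figure~\ref{fig:double}. Let $p_1,\dots,p_4$ be the points on its left side, from bottom to top. The inverse chords are $[p_i,p_j]$ with $i\le2<j$. Let $a_{ij}$ be their variables in this strip, and let $x_{ij}$ belong to the double point of the strands starting at $p_i$ and $p_j$. Before the change, the pure polygons are two half disks. After it, they are the four wedges from $[p_i,p_j]$ to $x_{ij}$ and the two monogons at $x_{14}$ and $x_{23}$. So
$$
   W_{\rm before}=a_{14}+a_{23},\qquad
   W_{\rm after}=\sum_{i\le2<j}a_{ij}x_{ij}+x_{14}+x_{23}.
$$
A split state before the change has $a_{13}=a_{24}=0$, and $a_{14}=a_{23}=1$ by (S3). Put $x_{14}=x_{23}=1$ and $x_{13}=x_{24}=0$. This solves (S2) and leaves all $\p W/\p a_{ij}$ unchanged, so it gives a split state after the change. Both direct chords of the strip are thin, so $\Delta'$ is unchanged. The same argument applies at the leftmost $\subset$.

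{\em Step 4: induction. }The double of a clockwise circle, sliced through its center, has one state. It is split, and $\Delta'=1$ because all direct chords are thin. Adding a loop at each end gives a split state of $C_1^{(2)}$ with $\Delta=1+t$. Suppose that $C_r^{(2)}$ has a split state with $\Delta=1+t^r$. By an isotopy, make an arc of the central circle the rightmost $\supset$. The state remains split with the same $\Delta$. Since $1+t^r\ne0$, equation~\eqref{eq:factor} gives $\Delta'=1$. Step~3 now yields a split state of $C_{r+1}^{(2)}$ with $\Delta=1+t^{r+1}$.
\hfill$\square$

\subsection{Joining the two components}

Place one loop of $C_r$ at the right end, so that its double is as in Figure~\ref{fig:double}. Refine the slicing so that the double points occur in the order $x_{23},x_{24},x_{13},x_{14}$, and let $S$ be the elementary strip containing $x_{13}$. Denote the two lowest points on its left side by $e_1,e_2$ and on its right side by $f_1,f_2$. The strands $e_1f_2$ and $f_1e_2$ cross at $x_{13}$ and belong to different components. Replace them by two arcs $e_1e_2$ and $f_1f_2$ which cross twice, as in the third picture. This is compatible with the orientations and gives a curve $E_r$ with one component.

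\begin{lemma}\label{lem:clasp}
$\DD(E_r)=\DD(C_r^{(2)})$.
\end{lemma}

{\bf Proof: }
Write $x=x_{13}$, and let $y,z$ denote the lower and upper new double points and their variables. The new strip $S$ is tame. Indeed, nothing lies below the clasp, so every reversal of a chain involves the chord between the two lowest strands, and this chord cannot be continued past $y$. A reversal entered through this chord is the first of its chain, and a reversal left through it is the last. So there are at most two reversals.

The face of $S$ below the clasp is unbounded, so no polygon covers it. Call the other faces at the clasp $\mathsf L,\mathsf R,\mathsf T$ and $\mathsf B$, as in the figure. No interior point of a polygon lies over $z$, for then the polygon would cover three consecutive quadrants at $y$. A polygon covering one of these faces therefore covers, at the clasp, one face or two faces adjacent at $z$. The faces $\mathsf B$ and $\mathsf T$ alone have incoherent corners. The remaining possibilities and their corner factors are
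$$
\begin{array}{c|c|c}
   \mathsf L\text{ or }\mathsf R & \mathsf L\cup\mathsf B\text{ or }\mathsf R\cup\mathsf B & \mathsf L\cup\mathsf T\text{ or }\mathsf R\cup\mathsf T\\ \hline
   yz & 1 & y
\end{array}
$$
In the old strip, $\mathsf L$ and $\mathsf R$ have the factor $x$, while $\mathsf L\cup\mathsf T$ and $\mathsf R\cup\mathsf T$ have the factor $1$. Let $a,b$ be the variables in $S$ of $[e_1,e_2]$ and $[f_1,f_2]$. Then
$$
   W_{\rm old}=x(a+b)+F+G+H,\qquad W_{\rm new}=(1+yz)(a+b)+y(F+G)+H.
$$
Here $F$ and $G$ collect the pure polygons containing $\mathsf L\cup\mathsf T$ and $\mathsf R\cup\mathsf T$, and $H$ collects those away from these faces. The passages correspond bijectively, with some weights multiplied by $y$.

In the part of the doubled loop to the right of $S$, the pure polygons are the wedge and the monogon at $x_{14}$ and the outer half disk. None has the chord $[f_1,f_2]$. So (S1) gives $b=0$ in every state of either curve. For $E_r$ it follows that $1=N(f_1)=yG$, and hence $y=1$.

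For $y=1$, the substitution $x=1+z$ identifies the matrices $M$, the equations (S1) and (S3), and the equations $\p_xW_{\rm old}=0$ and $\p_zW_{\rm new}=0$. The latter say $a=b$, so $a=0$. There is one additional equation, $\p_yW_{\rm new}=F+G=0$. It holds automatically, because $F=N(e_1)=1$ and $G=N(f_1)=1$. So we have a bijection of states preserving $\Delta$.
\hfill$\square$

The {\em breadth} of a nonzero Laurent polynomial is the difference of its highest and lowest exponents. It is additive under products. By Lemmas~\ref{lem:double} and~\ref{lem:clasp},
\begin{equation}\label{eq:breadth}
   \text{the least breadth of a nonzero element of $\DD(E_r)$ is $r$.}
\end{equation}
On the other hand, $E_{r+1}$ arises from $E_r$ by adding a doubled exterior loop to the doubled central circle, away from the clasp.

\subsection{Proofs of Theorems C and D}

Let $K$ be given. Place $E_r$ in a small disk in the unbounded component of $\C^*\setminus K$, and form the sum $K_r=K\#E_r$ inside $\C^*$. This is possible because $E_r$ has exterior arcs of both orientations. We use the same arcs for all $r$, away from the place where the doubled loops are added. Note that $w_0(K_r)=w_0(K)$.

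\begin{prop}\label{prop:infinite}
The knots $\Lambda(K_r)$, $r\ge1$, are all Legendrian isotopic. If $\PP(K)$ contains a nonzero element, then the multisets $\PP(K_r)$ are pairwise different.
\end{prop}

{\bf Proof: }
The first claim follows from Lemma~\ref{lem:loops}, since $K_{r+1}$ differs from $K_r$ by a doubled exterior loop. The curve $\wh K_r$ is the sum of $\wh K$ and two copies of $E_r$. By Lemma~\ref{lem:sum},
$$
   \PP(K_r)=\PP(K)\cdot\DD(E_r)\cdot\DD(E_r).
$$
If $d$ is the least breadth of a nonzero element of $\PP(K)$, then by~\eqref{eq:breadth} the corresponding number for $\PP(K_r)$ is $d+2r$.
\hfill$\square$

If $K$ is a circle, enclosing the origin or not, then $\wh K$ is one circle or two circles side by side. In both cases $\PP(K)=\{1\}$. So Proposition~\ref{prop:infinite} proves Theorem~C.

\medskip
{\bf Proof of Theorem D: }
Choose $N-1$ disjoint short arcs on the central circle of $C_1$. For $1\le r\le N$, modify $E_1$ as follows. At each of the first $r-1$ arcs add a doubled exterior loop, and then an exterior loop on its outer strand. At each remaining arc add a single exterior loop to the exterior strand. Call the result $\Gamma_r$.

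By Lemma~\ref{lem:loops}(c), the conormal lifts of $\Gamma_r$ and $\Gamma_{r+1}$ are Legendrian isotopic in $\R^2\times S^1$. Removing the single exterior loops shows that $\Gamma_r$ is equivalent to $E_r$. By Proposition~\ref{prop:D} and~\eqref{eq:breadth}, the curves $\Gamma_r$ are pairwise inequivalent. In particular, no two of them are safely homotopic.
\hfill$\square$

\subsection{Further discussion}

{\bf Periodic orbits. }
It is shown in~\cite{cfk} that every generic immersed loop in $\C^*$ is, up to a diffeomorphism, a periodic orbit of some Stark-Zeeman system. Theorem~C therefore produces infinitely many orbits with the same $\J_1$, $\J_2$ and Legendrian knot type, no two of which are joined by a generic family of simple periodic orbits of Stark-Zeeman systems. We do not know whether such orbits occur in the restricted three-body problem itself.

{\bf Cusps. }
By Theorem~D, there are immersed loops which can be joined without direct self-tangencies by a family of wave fronts, but only if some of the fronts have cusps.

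{\bf Completeness. }
We do not claim that $\Lambda$ and $\PP$ together classify loops up to Stark-Zeeman homotopy. In particular, $\PP$ cannot separate two loops whose lifts have no states.

\end{document}
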